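\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hb}{H^{\bullet}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{\bfseries Unobstructedness and canonical coordinates\\
from a single projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katzarkov, Kontsevich and Pantev
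that a dg Batalin-Vilkovisky algebra with the degeneration property has a
homotopy abelian dg Lie algebra, and that a splitting of its Hodge
filtration determines canonical coordinates on moduli. We split one
complex into two subcomplexes and decompose the cocycle $1$. The residue
of one of its components is an $L_\infty$ isomorphism onto an abelian
algebra, and it induces the canonical coordinates. The argument uses only
linear algebra and a geometric series.
\end{abstract}

\tableofcontents

\section{Introduction}

The moduli space of a Calabi-Yau manifold is smooth, and a splitting of
the Hodge filtration provides it with preferred coordinates. Mirror
symmetry needs both facts in settings where no
$\partial\bar\partial$-lemma is available. Katzarkov, Kontsevich and
Pantev \cite[Theorem~4.14]{kkp}, extending \cite{bk}, derived them from
one hypothesis on a dg Batalin-Vilkovisky algebra $(A,d,\Delta)$, an
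abstract form of Hodge-to-de Rham degeneration. This is the general
theorem behind the unobstructedness results and the canonical coordinates
announced in the abstract of \cite{kkp}, and it is the result we reprove
here, with both of its parts and with no added hypotheses. The gluing
theorem for non-commutative Hodge structures, \cite[Theorem~2.35]{kkp},
is independent of it and will not be discussed.

The first part of the theorem says that the dg Lie algebra $\g=\Pi A$ is
homotopy abelian. We know of three main routes to it.
\begin{itemize}
\item In \cite{kkp}, and in the work of Braun and Lazarev \cite{bl}, one
linearizes the deformed algebra $(\g((u)),d+u\Delta)$. One then returns to
$u=0$ by homotopy transfer over $\C[[u]]$ and the uniqueness of minimal
models.
\item Terilla \cite{terilla}, who obtained this part independently,
builds a versal Maurer-Cartan element order by order. Each obstruction is
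shown to vanish by a second induction, on the power of $u$.
\item Iacono \cite{iacono-pairs,iacono-btt} uses a Cartan homotopy to
compare $\g$ with the homotopy fibre of an inclusion of endomorphism
algebras, and then applies a transfer criterion for homotopy abelian
algebras.
\end{itemize}
In each case the second part, the canonical coordinates, requires a
further argument. In \cite{kkp} it rests on Lemma~4.16, whose proof is
omitted. The usual construction, due to Barannikov \cite{barannikov} (see
\cite{clm,wen} for recent accounts), starts from a versal solution and
reparameterizes it by a period map.

Our observation is that the period map can be taken first. It makes sense
on Chevalley-Eilenberg cochains before any Maurer-Cartan equation has
been solved, and there it is itself the required $L_\infty$ isomorphism.
So one construction proves both parts. It needs no minimal models,
homotopy transfer, homotopy fibres or obstruction theory, and the only
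equation we solve is linear.

The ingredients are not ours. Conjugation by $e^{a/u}$ is standard
\cite{barannikov,kkp,terilla,bl}. The description of degeneration as a
gauge equivalence between $d$ and $d+u\Delta$ is found in \cite{dsv,kms}.
Reading coordinates off the intersection of a moving lattice with a fixed
opposite subspace goes back to K.~Saito \cite{saito} and Barannikov
\cite{barannikov}, and Li, Li and Saito \cite{lls} compute this
intersection perturbatively. The closest precedent is the work of
Fiorenza and Manetti \cite{fm-periods} and of Bandiera and Manetti
\cite{bm}, who realize period maps to Grassmannians as $L_\infty$
morphisms. Iacono's proof applies the idea of \cite{fm-periods} to the
pair $A[[u]]\subset A((u))$, which we use as well. What we add is that
one may follow the single vector $1$ in place of the whole lattice, and
that the $L_\infty$ relations then reduce to the fact that the components
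of a cocycle in a direct sum of complexes are cocycles.

The paper has two parts. Section~\ref{sec:main} contains the definitions
and the entire proof. Section~\ref{sec:complements}, on which the proof
does not depend, gives a closed formula, compares our coordinates with
those of \cite{kkp}, and records an extension to operators of higher
order.

\section{Smoothness and canonical coordinates} \label{sec:main}

\subsection{The algebraic setup}

Vector spaces are $\mathbb{Z}/2$-graded over $\C$ and may have infinite
dimension. We use the Koszul sign rule and write $\Pi$ for the change of
parity.

\subsubsection{Batalin-Vilkovisky algebras}

\begin{defi}
A {\bfseries dg Batalin-Vilkovisky algebra} is a unital supercommutative
algebra $A$ with odd differential operators $d$ and $\Delta$, of orders
$\leq 1$ and $\leq 2$ respectively, which annihilate $1$ and satisfy
$d^2=\Delta^2=d\Delta+\Delta d=0$.
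\end{defi}

\noindent
The odd supersymmetric operation
$[x,y]=\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y)$ and the differential
$d$ make $\g=\Pi A$ a dg Lie algebra. Let $u$ be an even variable and put
\[
K_+=A[[u]],\qquad K=A((u)),\qquad D=d+u\Delta,\qquad H=\Hb(A,d).
\]
The differential on $K$ and on its subcomplexes is $D$. We write $\Res$
for the coefficient of $u^{-1}$.

\begin{defi}
The algebra $A$ has the {\bfseries degeneration property} if
$\Hb(K_+/u^nK_+)$ is free over $\C[u]/(u^n)$ for all $n\geq1$. A
{\bfseries normalized degeneration isomorphism} is an even
$\C[[u]]$-linear isomorphism $T:\Hb(K_+)\to H[[u]]$ whose constant term
is the map induced by setting $u=0$.
\end{defi}

\noindent
Inverting $u$ gives an isomorphism $\Hb(K)\to H((u))$, which we also
call $T$.

\subsubsection{Formal functions and moduli} \label{sss:functions}

Let $(S,\partial)$ be the Chevalley-Eilenberg chain coalgebra of $\g$.
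Thus $S=\bigoplus_{n\geq0}\Sym^nA$, and $\partial$ is the odd
coderivation with components $d:A\to A$ and $[\,,]:\Sym^2A\to A$. As in
\cite{kkp}, the {\em\bfseries moduli space} of $\g$ is the formal
spectrum of its Lie algebra cohomology. We will compare it with the
formal neighborhood $\widehat H$ of $0$ in $H=\Pi\Hb(\g,d)$:
\[
\Mod_{(\g,d)}=\Spf\left(\Hb(S)^\vee\right),\qquad
\widehat H=\Spf\left((\Sym H)^\vee\right).
\]

For a complex $(V,d_V)$, the space of {\em\bfseries $V$-valued formal
functions} on $A$ is $\cO(V)=\Hom(S,V)$. A function has order $\geq n$ if
it vanishes on $\Sym^{<n}A$, and $\cO(V)$ is complete for this
filtration. Linear maps on $V$ act on $\cO(V)$ by composition. The usual
differential of a Hom complex is
\[
\delta=d_V-Q,\qquad\text{where}\quad Qf=(-1)^{|f|}f\circ\partial .
\]
Since we work over a field, we have, naturally in $V$,
\begin{equation}\label{eq:hom}
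\Hb(\cO(V))=\Hom(\Hb(S),\Hb(V)).
\end{equation}

Convolution makes $\cO(A)\subset\cO(K_+)\subset\cO(K)$ supercommutative
algebras. On them $d$ and $Q$ are derivations and $\Delta$ is a
differential operator of order $\leq2$. Let $a\in\cO(A)$ be the
{\em\bfseries tautological function}, that is, the projection
$S\to\Sym^1A=A$. It is even, and the definition of $\partial$ reads
\begin{equation}\label{eq:Qa}
Qa=da+\tfrac12[a,a],\qquad\text{where}\quad
[a,a]=\Delta(a^2)-2a\Delta a .
\end{equation}

Finally, an $L_\infty$ morphism from $\g$ to the abelian dg Lie algebra
$\Pi V$ is by definition a morphism of coaugmented dg coalgebras
$S\to\Sym V$. Projecting to $V$, this is the same as an even function
$\Phi\in\cO(V)$ of order $\geq1$ with $\delta\Phi=0$. If the linear term
of $\Phi$ is bijective, then so is the coalgebra morphism, because it is
triangular with respect to the symmetric degree.

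\subsection{The theorem and its proof}

\begin{theo}[{\cite[Theorem~4.14]{kkp}}] \label{theo:main}
Let $(A,d,\Delta)$ be a dg Batalin-Vilkovisky algebra with the
degeneration property.
\begin{itemize}
\item[{\em\bfseries (1)}] The dg Lie algebra $(\g,d)$ is $L_\infty$
isomorphic to the same complex with zero bracket. In particular it is
quasi-isomorphic to $\Hb(\g,d)$ with zero bracket and zero differential.
\item[{\em\bfseries (2)}] Normalized degeneration isomorphisms exist, and
each such $T$ determines, with no further choices, an isomorphism
$\Phi_T:\Mod_{(\g,d)}\to\widehat H$.
\end{itemize}
\end{theo}

\noindent{\bfseries Proof.} The degeneration property is used only
through the following piece of linear algebra (compare \cite{dsv,kms}).

\begin{lemma}\label{lemma:sigma}
There is an even $\C[[u]]$-linear automorphism $\sigma$ of $K_+$ with
$\sigma\equiv\id \bmod u$ and $D\sigma=\sigma d$. The map induced by
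$\sigma^{-1}$ on cohomology is a normalized degeneration isomorphism, and
all normalized degeneration isomorphisms arise in this way.
\end{lemma}

\begin{proof}
Suppose $x\in K_+$ and $Dx\equiv0 \bmod u^n$. The class of $ux$ in the
free module $\Hb(K_+/u^{n+1}K_+)$ is killed by $u^n$, so it is divisible
by $u$. Thus $ux\equiv uy+Dw$ and $Dy\equiv0$ modulo $u^{n+1}$, for some
$y,w\in K_+$. The element $x'=y+u^{-1}Dw\in K_+$ satisfies
$x'\equiv x\bmod u^n$ and $Dx'\equiv0\bmod u^{n+1}$. Passing to the
limit, every $d$-cocycle is the constant term of a $D$-cocycle.

So we can choose an even linear map $s:H\to K_+$ with $Ds=0$ such that
the constant term $s_0(h)$ of $s(h)$ represents $h$. If $T$ is
prescribed, let $s(h)$ represent $T^{-1}(h)$. Choose a graded complement
$B$ to $\ker d$ in $A$. Then $A=s_0(H)\oplus B\oplus dB$, and we set
\[
\sigma(s_0(h))=s(h),\qquad \sigma(b)=b,\qquad \sigma(db)=Db
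\qquad (h\in H,\ b\in B).
\]
The $\C[[u]]$-linear extension of $\sigma$ is the identity modulo $u$,
hence invertible, and $D\sigma=\sigma d$ holds on each summand. The
induced map $H[[u]]\to\Hb(K_+)$ sends $h$ to $[s(h)]$, so it is $T^{-1}$
when $T$ is prescribed.
\end{proof}

Fix $T$ and a corresponding $\sigma$, extend $\sigma$ to $K$, and put
\[
N=\sigma\left(u^{-1}A[u^{-1}]\right)\subset K,\qquad
L=e^{a/u}\cdot\cO(K_+)\subset\cO(K).
\]
The exponential converges because $a$ has order $\geq 1$. Note that
$K=K_+\oplus N$ is a direct sum of subcomplexes, and that $L$ involves no
choices.

\begin{lemma}\label{lemma:split}
$\cO(K)=L\oplus\cO(N)$, and $\delta=D-Q$ preserves both summands.
\end{lemma}

\begin{proof}
Let $\pi:K\to K_+$ be the projection along $N$. The operator
$P(f)=\pi(e^{a/u}f)$ on $\cO(K_+)$ is the identity plus an operator which
raises the order, so a geometric series inverts it. Hence $\pi$ maps $L$
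bijectively onto $\cO(K_+)$. As the kernel of $\pi$ on $\cO(K)$ is
$\cO(N)$, we get the direct sum.

Clearly $\delta$ preserves $\cO(N)$. To treat $L$, put
$\Delta_a(f)=\Delta(af)-a\Delta f$. Since $\Delta$ has order $\leq2$, the
commutator of $\Delta_a$ with $a$ is multiplication by $[a,a]$, and
further commutators vanish. Since $d-Q$ is a derivation, its commutator
with $a$ is multiplication by $da-Qa$. Expanding the conjugation in
commutators gives
\[
e^{-a/u}\circ\delta\circ e^{a/u}
=\delta+\Delta_a+u^{-1}\left(da+\tfrac12[a,a]-Qa\right).
\]
The polar term is zero by \eqref{eq:Qa}, and $\delta+\Delta_a$ preserves
$\cO(K_+)$. So $\delta$ preserves $L$.
\end{proof}

Now decompose the constant function $1$:
\begin{equation}\label{eq:one}
1=e^{a/u}\rho-\nu,\qquad \rho=P^{-1}(1)\in\cO(K_+),\quad \nu\in\cO(N).
\end{equation}
Since $\delta1=0$, Lemma~\ref{lemma:split} gives $\delta\nu=0$. The map
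$r=\Res\circ\,\sigma^{-1}:(K,D)\to(A,d)$ is a chain map, so the even
function
\[
\Phi=r(\nu)\in\cO(A)
\]
satisfies $\delta\Phi=0$. Moreover $r$ kills $K_+$, and $r(x/u)=x$ for
$x\in A$. As $\rho-1$ has order $\geq1$, we have
$\nu=(\rho-1)+a/u+(\text{order}\geq2)$, and therefore
\[
\Phi=a+(\text{order}\geq2).
\]
By Section~\ref{sss:functions}, $\Phi$ is an $L_\infty$ isomorphism from
$\g$ to the abelian algebra $(\Pi A,d)$. Composing it with a chain map
$p:A\to H$ which induces the identity on cohomology gives a
quasi-isomorphism to the abelian algebra $\Pi H$. This proves
{\bfseries (1)}.

\medskip

By the K\"unneth formula $\Sym(p):(\Sym A,d)\to\Sym H$ is a
quasi-isomorphism. So $p\Phi$ induces an isomorphism of coalgebras
$\Hb(S)\to\Sym H$, that is, an isomorphism
\[
\Phi_T:\Mod_{(\g,d)}\longrightarrow\widehat H .
\]
It remains to see that it depends only on $T$. A coalgebra morphism to
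$\Sym H$ is determined by its projection to $H$. Since $r$ induces
$\Res\circ\,T$ on cohomology, this projection is
\[
\Res\circ\,T\circ[\nu]:\Hb(S)\to H,
\]
where $[\nu]$ is viewed as a map $\Hb(S)\to\Hb(K)$. By
Lemma~\ref{lemma:split} and \eqref{eq:hom},
\[
\Hb(\cO(K))=\Hb(L)\oplus
\Hom\left(\Hb(S),\,T^{-1}\left(u^{-1}H[u^{-1}]\right)\right),
\]
and $-[\nu]$ is the second component of $[1]$. The first summand involves
no choices and the second involves only $T$. This proves {\bfseries (2)}
and the theorem. \hfill$\Box$

\section{Complements} \label{sec:complements}

\subsection{A closed formula}

Let $E$ be the operator of multiplication by $e^{a/u}-1$. Then
$P=\id+\pi E$ and $\Phi=r(E\rho)$, so
\[
\Phi=\sum_{k\geq0}(-1)^k\,rE(\pi E)^k(1).
\]
The $k$-th term has order $\geq k+1$. If $\sigma=\id+u\sigma_1+\cdots$,
the expansion begins
\[
\Phi=a+a\,\sigma_1(a)-\tfrac12\sigma_1(a^2)+\cdots .
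\]
Thus the quadratic term measures the failure of $\sigma_1$ to be a
derivation. For the Koszul bracket on a Poisson manifold, an explicit
linearization built from a term of this kind was found by Fiorenza and
Manetti \cite{fm-koszul}.

\subsection{Relation to the construction by formal arcs}

In \cite{kkp} the coordinates are described on formal arcs, that is, on
even elements $\alpha\in\varepsilon A[[\varepsilon]]$ with
$d\alpha+\frac12[\alpha,\alpha]=0$. A {\em\bfseries lift} of $\alpha$ is
an even element $\tilde\alpha\in\varepsilon K_+[[\varepsilon]]$ with
$\tilde\alpha|_{u=0}=\alpha$ and
$D\tilde\alpha+\frac12[\tilde\alpha,\tilde\alpha]=0$. The element
$\tilde b=u(e^{\tilde\alpha/u}-1)$ satisfies
\begin{equation}\label{eq:b}
D\tilde b=e^{\tilde\alpha/u}
\left(D\tilde\alpha+\tfrac12[\tilde\alpha,\tilde\alpha]\right),
\end{equation}
so every lift gives a class $T[\tilde b]$, and the coordinates of
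$\alpha$ are read off this class for a suitable lift. The next statement
shows that the result is our $\Phi_T$.

\begin{prop}\label{prop:arcs}
Every arc $\alpha$ has a lift for which
$T[\tilde b]\in\varepsilon H[u^{-1}][[\varepsilon]]$. All such lifts give
the same class. This class depends only on the gauge equivalence class of
$\alpha$, and its value at $u=\infty$ is $\Phi_T(\alpha)$.
\end{prop}

\begin{proof}
Write $\odot$ for the symmetric product in $S$ and put
$c=\sum_n\alpha^{\odot n}/n!\in S[[\varepsilon]]$. This element is
group-like, and $\partial c=(d\alpha+\frac12[\alpha,\alpha])\odot c=0$.
So evaluation at $c$ is a multiplicative chain map
$\cO(K)\to K[[\varepsilon]]$ which sends $a$ to $\alpha$.

Take $\tilde\alpha=\alpha+u\log\rho(c)$. By \eqref{eq:one} we have
$\tilde b=u\,\nu(c)$. This is a cocycle, so $\tilde\alpha$ is a lift by
\eqref{eq:b}. Since $\nu(c)\in\varepsilon N[[\varepsilon]]$, the class
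$T[\tilde b]$ lies in $\varepsilon H[u^{-1}][[\varepsilon]]$. Its value
at $u=\infty$ is $\Res T[\nu(c)]=\Phi_T(\alpha)$.

The proof of Lemma~\ref{lemma:split}, with $\alpha$ for $a$ and $0$ for
$Q$, shows that $L_\alpha=e^{\alpha/u}K_+[[\varepsilon]]$ and
$N[[\varepsilon]]$ are complementary subcomplexes of $K[[\varepsilon]]$.
For every lift, $e^{\tilde\alpha/u}=1+\tilde b/u$ is a cocycle in
$L_\alpha$. For two lifts as in the statement, the difference of the
classes $[\tilde b/u]$ therefore lies in
$\Hb(L_\alpha)\cap\Hb(N)[[\varepsilon]]=0$.

Finally, along a gauge flow $\dot\alpha=d\xi+[\alpha,\xi]$ we have
$\dot c=\partial(\xi\odot c)$, so $[\nu(c)]$ is constant.
\end{proof}

\begin{rem}
Proposition~\ref{prop:arcs} takes the place of \cite[Lemma~4.16]{kkp}. As
printed, that lemma asks for a class in $\varepsilon H[[\varepsilon]]$.
Whenever a lift with this property exists, the proposition shows that its
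class is $\Phi_T(\alpha)$. In general, however, negative powers of $u$
must be allowed. For $A=\C$, $T=\id$ and $\alpha=\varepsilon$, the
coefficient of $\varepsilon^2u^{-1}$ in $\tilde b$ equals $\frac12$ for
every lift. Evaluating at $u=\infty$ agrees with the geometric
description in \cite[Section~4.2.3]{kkp}, where $H$ is the fibre at
infinity.
\end{rem}

\subsection{Generalizations}

The proof works over any field of characteristic zero. It also applies to
the commutative $\mathrm{BV}_\infty$ algebras of \cite{bl}. Here
$D=\sum_{k\geq0}u^k\Delta_k$, where $\Delta_0=d$, the odd operator
$\Delta_k$ has order $\leq k+1$, and $D^2=0$, $D(1)=0$. The $L_\infty$
structure on $\Pi A$ is defined by
\[
Qa=\sum_{k\geq0}\frac1{(k+1)!}\,
[\cdots[\Delta_k,\underbrace{a],\ldots,a}_{k+1}](1),
\]
where the brackets now denote commutators of operators. By the bound on
the orders, the polar part of $e^{-a/u}\circ D\circ e^{a/u}$ is
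multiplication by $u^{-1}Qa$. It again cancels the contribution of $Q$ in
Lemma~\ref{lemma:split}, and nothing else in the proof changes. This
recovers the theorem of Braun and Lazarev, together with canonical
coordinates in their setting.

\begin{thebibliography}{99}

\bibitem{bm} R.~Bandiera and M.~Manetti, \emph{Algebraic models of local
period maps and Yukawa algebras}, arXiv:1506.05753.

\bibitem{barannikov} S.~Barannikov, \emph{Quantum periods, I.
Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. 2001,
no.~23, 1243--1264.

\bibitem{bk} S.~Barannikov and M.~Kontsevich, \emph{Frobenius manifolds
and formality of Lie algebras of polyvector fields}, Int. Math. Res. Not.
1998, no.~4, 201--215.

\bibitem{bl} C.~Braun and A.~Lazarev, \emph{Homotopy BV algebras in
Poisson geometry}, Trans. Moscow Math. Soc. 74 (2013), 217--227.

\bibitem{clm} K.~Chan, N.~C.~Leung and Z.~N.~Ma, \emph{Geometry of the
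Maurer-Cartan equation near degenerate Calabi-Yau varieties},
arXiv:1902.11174.

\bibitem{dsv} V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{De Rham
cohomology and homotopy Frobenius manifolds}, J. Eur. Math. Soc. 17
(2015), 535--547.

\bibitem{fm-periods} D.~Fiorenza and M.~Manetti, \emph{$L_\infty$
algebras, Cartan homotopies and period maps}, arXiv:math/0605297.

\bibitem{fm-koszul} D.~Fiorenza and M.~Manetti, \emph{Formality of Koszul
brackets and deformations of holomorphic Poisson manifolds},
arXiv:1109.4309.

\bibitem{iacono-pairs} D.~Iacono, \emph{Deformations and obstructions of
pairs $(X,D)$}, arXiv:1302.1149.

\bibitem{iacono-btt} D.~Iacono, \emph{On the abstract
Bogomolov-Tian-Todorov theorem}, Rend. Mat. Appl. (7) 38 (2017),
175--198.

\bibitem{kkp} L.~Katzarkov, M.~Kontsevich and T.~Pantev, \emph{Hodge
theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78
(2008), 87--174; arXiv:0806.0107. Numbering refers to the arXiv version.

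\bibitem{kms} A.~Khoroshkin, N.~Markarian and S.~Shadrin,
\emph{Hypercommutative operad as a homotopy quotient of BV}, Comm. Math.
Phys. 322 (2013), 697--729.

\bibitem{lls} C.~Li, S.~Li and K.~Saito, \emph{Primitive forms via
polyvector fields}, arXiv:1311.1659.

\bibitem{saito} K.~Saito, \emph{Period mapping associated to a primitive
form}, Publ. Res. Inst. Math. Sci. 19 (1983), 1231--1264.

\bibitem{terilla} J.~Terilla, \emph{Smoothness theorem for differential
BV algebras}, J. Topol. 1 (2008), 693--702.

\bibitem{wen} H.~Wen, \emph{Commutative $BV_\infty$ algebras, their
morphisms and $\frac{\infty}{2}$-variation of Hodge structures},
arXiv:2603.02953.

\end{thebibliography}

\end{document}
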